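\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\def\set#1{\left\{\, #1 \,\right\}}
\def\abs#1{\left|#1\right|}
\def\norm#1{\left\|#1\right\|}
\def\inner#1#2{\langle #1,#2\rangle}
\def\calE{\mathcal{E}}
\def\calH{\mathcal{H}}
\def\calM{\mathcal{M}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}

\theoremstyle{plain}
\newtheorem*{thmsn}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Scattered beams of the $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which pairs of asymptotic velocities are joined by a
bi-hyperbolic motion of the Newtonian $N$-body problem, for arbitrary
masses and in any dimension at least two. We prove that every scattered
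beam has an image with non-empty interior, whatever its incoming
velocities. We deduce that the conservation laws are the only
obstruction to repeated scattering. More precisely, any two
collision-free asymptotic velocities with the same energy and momentum
are joined by a chain of $K$ bi-hyperbolic motions, where $K$ depends
only on the masses.

\medskip
\noindent{\bf Keywords:} $N$-body problem, hyperbolic motion,
scattering, Brouwer degree.

\noindent{\bf AMS Subject Classification:} 70F10, 70F15, 37N05.
\end{abstract}

\section{Introduction}

Among the final evolutions described by Chazy \cite{Cha}, the hyperbolic
ones are the simplest: the bodies separate and their velocities tend to
distinct limits. When this happens in both directions of time, the motion
converts a list of incoming velocities into a list of outgoing ones. The
scattering problem asks which conversions gravitation can produce.

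Let $E$ be a Euclidean space of dimension $d\geq 2$, and let $N\geq 2$
bodies of masses $m_i>0$ move in $E$ according to
\[
\ddot r_i=\sum_{j\neq i}m_j\,\frac{r_j-r_i}{\abs{r_j-r_i}^3}\,.
\]
We write $x=(r_1,\dots,r_N)$, and we denote by $\Omega=\Omega_N$ the set
of elements of $E^N$ with pairwise distinct components. A solution is
\emph{hyperbolic in the future} if it is defined, without collisions, for
all $t\geq0$, and $\dot x(t)$ tends to an element of $\Omega$ as
$t\to+\infty$. Hyperbolicity in the past is defined in the same way, and
a solution with both properties is \emph{bi-hyperbolic}. The only result
on these motions that we shall assume is the following.

\begin{thmsn}[Chazy \cite{Cha}, see also \cite{MaVe}, Lemma 4.1]
The initial conditions of the motions which are hyperbolic in the future
form an open set, and the limit velocity is a continuous function on this
set.
\end{thmsn}

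For $a\in E^N$ we put $\norm{a}^2=\sum m_i\abs{a_i}^2$ and
$\bar a=\sum m_ia_i/\sum m_i$. If a bi-hyperbolic motion has limit
velocities $a$ in the past and $b$ in the future, then conservation of
momentum and energy places $b$ on
\[
\Sigma(a)=\set{b\in E^N\mid \bar b=\bar a,\ \norm{b}=\norm{a}},
\]
which is a sphere of dimension $d(N-1)-1$.

\begin{definition}
The \emph{beam} of $a\in\Omega$ is the set of bi-hyperbolic motions with
$\dot x(t)\to a$ as $t\to-\infty$. Its \emph{image} is the set
$\calS(a)\subset\Sigma(a)\cap\Omega$ of their limit velocities as
$t\to+\infty$.
\end{definition}

Let us review the earlier work on these sets.

\begin{enumerate}
\item[(i)]
For two bodies the answer is classical. The relative velocity can be
turned through any angle strictly between $0$ and $\pi$. For $N\geq3$,
the problem of determining the pairs $(a,b)$ is raised by Maderna and
Venturelli in \cite{MaVe}. Whether $\calS(a)$ is dense in $\Sigma(a)$ is
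the last of the four questions in Montgomery's book \cite{Mon}.

\item[(ii)]
The closest work is that of Duignan, Moeckel, Montgomery and Yu
\cite{DMMY}. They introduce the scattering relation, establish its
symmetries, and study the motions along which all the bodies stay far
apart. A first order computation gives them an image with non-empty
interior for non-collinear beams of the planar problem. Such a
computation cannot cover all beams. If the $a_i$ lie on a line, then
every first order deflection is perpendicular to that line. These
deflections span at most $(d-1)(N-1)$ dimensions, which is less than
$\dim\Sigma(a)$ as soon as $N\geq3$.

\item[(iii)]
Large deflections have been studied in related models. F\'ejoz, Knauf and
Montgomery \cite{FKM} describe the point billiards suggested by the high
energy limit. Moeckel \cite{Moe} treats the isosceles three-body problem.
Lie and Yu \cite{LieYu} treat planar strong force potentials, and point
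out that the Newtonian problem remains largely open.
\end{enumerate}

In this paper we settle the question of the interior in all cases.

\begin{thm}\label{thm:interior}
For all $N\geq2$ and $d\geq2$, all positive masses and every
$a\in\Omega$, the image $\calS(a)$ has non-empty interior in $\Sigma(a)$.
\end{thm}

We shall prove a more precise statement, which also finds open sets of
outcomes far from the forward direction. We say that $b$ is obtained from
$a$ by an \emph{elastic collision} if $b\in\Sigma(a)$ and $b_k=a_k$ for
all $k$ outside some pair of indices. Equivalently, the relative velocity
of one pair is rotated, and the velocity of its center of mass is kept.
This is only an operation on lists of velocities. It includes the case
$b=a$.

\begin{thm}\label{thm:main}
Let $a\in\Omega$, and let $b\in E^N$ be obtained from $a$ by an elastic
collision. Then $b$ belongs to the closure of the interior of $\calS(a)$
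in $\Sigma(a)$.
\end{thm}

The proof adds the bodies one at a time. A subsystem which already
undergoes a true deflection is observed by a new body placed at a large
distance $R$. The subsystem is hardly affected, while the velocity of the
new body changes by a vector of order $1/R$. The broken paths of the
subsystem are not all parallel, and this allows that vector to vary in
$d$ independent directions. A degree argument then combines the two
scales.

Theorem \ref{thm:main} has global consequences. Let $\calS^k(a)$ be the
set of those $b$ for which there are $a=a^0,a^1,\dots,a^k=b$ with
$a^{l}\in\calS(a^{l-1})$ for $1\leq l\leq k$. Each link of such a chain
is an entire collision-free solution of Newton's equations.

\begin{coro}\label{coro:chains}
There is an integer $K$, depending only on the masses, such that for
every $a\in\Omega$ the set $\calS^{K-1}(a)$ is dense in $\Sigma(a)$, and
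\[
\calS^K(a)=\Sigma(a)\cap\Omega\,.
\]
\end{coro}

\begin{coro}\label{coro:invariants}
Let $f$ be any function on $\Omega$, with no regularity assumed, which
takes the same value at the incoming and outgoing velocities of every
bi-hyperbolic motion. Then $f$ depends only on the energy and the total
momentum.
\end{coro}

Thus the iterated form of Montgomery's question has a positive answer for
all masses. We do not decide the question itself, which concerns a single
scattering. Our value of $K$ is explicit, but we do not claim that it is
optimal.

\section{The scattering relation and preliminaries}

Let $\calH_N\subset\Omega\times E^N$ be the set of initial conditions of
bi-hyperbolic motions, and let
\[
\calM_N=\set{(a,b)\in\Omega\times\Omega\mid b\in\Sigma(a)}.
\]
This is a manifold of dimension $2dN-d-1$. By Chazy's theorem and time
reversal, $\calH_N$ is open and the map
\[
A:\calH_N\to\calM_N\,,
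\]
which gives the past and future limit velocities, is continuous.

If $x(t)$ is a solution then so is $-x(-t)$, and its velocity is
$\dot x(-t)$. We recover the symmetry of the relation, noted in
\cite{DMMY}:
\begin{equation}\label{eq:sym}
b\in\calS(a)\iff a\in\calS(b)\,.
\end{equation}

\subsection{Essential pairs}

Our induction requires values of $A$ which survive perturbations. We use
the standard properties of the Brouwer degree, for which we refer to
\cite{Dei}. By a chart we mean a homeomorphism from an open subset of
$\calM_N$ onto an open subset of $\R^n$, where $n=\dim\calM_N$.

\begin{definition}
A pair $p\in\calM_N$ is \emph{essential} if there are a chart
$\chi:\calU\to\R^n$ around $p$, a bounded open set $D\subset\R^n$, and a
continuous map $\sigma:\overline D\to\calH_N$, such that
\[
A(\sigma(\overline D))\subset\calU,\qquad
p\notin A(\sigma(\partial D)),\qquad
\deg(\chi\circ A\circ\sigma,\,D,\,\chi(p))\neq0\,.
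\]
\end{definition}

The degree is locally constant in the target, and a value with nonzero
degree is attained. Therefore
\[
\calE(a)=\set{b\mid (a,b)\text{ is essential}}
\]
is an open subset of $\Sigma(a)$ contained in $\calS(a)$. By excision, we
may always shrink $D$ so that $A(\sigma(\overline D))$ lies in a
prescribed neighbourhood of $p$.

\subsection{Two bodies}

\begin{lemma}\label{lemma:kepler}
If $N=2$, then $\calE(a)$ is dense in $\Sigma(a)$ for every
$a\in\Omega$.
\end{lemma}

\begin{proof}
For $(a,b)\in\calM_2$ put $u=a_2-a_1$ and $u'=b_2-b_1$, so that
$\abs u=\abs{u'}>0$. Suppose that the angle $\theta$ between $u$ and $u'$
lies in $(0,\pi)$, and let $M=m_1+m_2$. The Kepler hyperbola with
asymptotic velocities $u$ and $u'$ has eccentricity $1/\sin(\theta/2)$.
Its position and velocity at the pericenter are
\[
\rho\,\frac{u-u'}{\abs{u-u'}}\,,\qquad
\Big(\abs u^2+\frac{2M}{\rho}\Big)^{1/2}\frac{u+u'}{\abs{u+u'}}\,,
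\qquad\text{where}\quad
\rho=\frac{M}{\abs u^2}\Big(\frac1{\sin(\theta/2)}-1\Big).
\]
We place the center of mass at the origin with velocity $\bar a$. This
defines a continuous right inverse of $A$ on the open set
$\set{u'\neq\pm u}$, so all the pairs in this set are essential. They are
dense in each sphere $\Sigma(a)$ because $d\geq2$.
\end{proof}

\section{Chains of bi-hyperbolic motions}

In this section we deduce the two corollaries from Theorem
\ref{thm:main}. We first show that a bounded number of elastic collisions
connects any two points of $\Sigma(a)$. These are the moves of Kac's
model of a gas \cite{Kac}, and their transitivity is familiar in kinetic
theory. We include a proof because we need a uniform bound for arbitrary
masses.

Here and below, for $N\geq3$ we write $a=(a',a_N)$ with
$a'\in E^{N-1}$, and $M'=m_1+\dots+m_{N-1}$. A vector of $E$ is
identified with the element of $E^{N-1}$ having all its components equal
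to it. We use the orthogonal splitting of a subsystem into its center of
mass and its relative part (see for instance \cite{BuMa}, Section 4.2):
\begin{equation}\label{eq:split}
\norm{a}^2=\norm{a'-\bar a'}^2+M'\abs{\bar a'}^2+m_N\abs{a_N}^2 .
\end{equation}

\begin{lemma}\label{lemma:kac}
There is an integer $\kappa$, depending only on the masses, such that for
all $a\in E^N$ every $b\in\Sigma(a)$ is obtained from $a$ by at most
$\kappa$ elastic collisions.
\end{lemma}

\begin{proof}
We number the bodies so that $m_1$ is a largest mass, and we argue by
induction on $N$. For $N=2$ one collision suffices. Let $N\geq3$, and let
$\kappa'$ be the constant for the first $N-1$ bodies. We may assume that
$\bar a=0$ and $\norm a=1$. Define
\[
w=a'-\bar a',\qquad z=\sqrt\mu\,(a_N-\bar a'),\qquad
y=\sqrt\nu\,(\bar a'-a_1),
\]
where $1/\mu=1/m_N+1/M'$ and $1/\nu=1/m_1-1/M'$. Then
$\norm w^2+\abs z^2=1$. The vector $w$ ranges over the space of centered
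elements of $E^{N-1}$, and $y\in E$ is an isometric coordinate for its
orthogonal projection onto a $d$-dimensional subspace. By the induction
hypothesis, $\kappa'$ collisions can replace $w$ by any vector of the
same norm, without changing $z$.

Let $\tan^2\theta=\mu/\nu$. We have $0<\theta<\pi/4$ because
$m_1\geq m_N$. Put
\[
p=z\cos\theta+y\sin\theta\,,\qquad q=-z\sin\theta+y\cos\theta\,,
\]
so that $z=p\cos\theta-q\sin\theta$. The vector $p$ is a multiple of
$a_N-a_1$. Hence a collision of the bodies $1$ and $N$ replaces $p$ by an
arbitrary vector of the same length, and leaves $q$ fixed.

Suppose $z\neq0$, and write $z=e\sin\psi$ with $\abs e=1$ and
$0<\psi\leq\pi/2$. The sphere $\norm w=\cos\psi$ contains points $w_\pm$
at which $y=\pm e\cos\psi$. At these points
\[
p=e\sin(\psi\pm\theta),\qquad q=\pm e\cos(\psi\pm\theta)\,.
\]
If $\psi>2\theta$, we move $w$ to $w_-$ and replace $p$ by $-p$. The new
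value of $\abs z$ is $\sin(\psi-2\theta)$, so $\psi$ has decreased by
$2\theta$.

If $\psi\leq2\theta$, we consider the function
$f=\abs p\cos\theta-\abs q\sin\theta$ on the connected sphere
$\norm w=\cos\psi$. We have
\[
f(w_-)=\sin(\abs{\psi-\theta}-\theta)\leq0\,,\qquad
f(w_+)=\min\set{\sin\psi,\ \sin(\psi+2\theta)}\geq0\,.
\]
We move $w$ to a zero of $f$. Then $p$ can be replaced by
$q\tan\theta$, which gives $z=0$.

Thus $z=0$ is reached in at most $L=\lceil\pi/(4\theta)\rceil$ rounds,
each using at most $\kappa'+1$ collisions. The same holds starting from
$b$. Two points with $z=0$ are joined by $\kappa'$ collisions, and
collisions are reversible. We can therefore take
$\kappa=2L(\kappa'+1)+\kappa'$.
\end{proof}

\subsection{Proofs of corollaries \ref{coro:chains} and
\ref{coro:invariants}}

\begin{proof}[Proof of Corollary \ref{coro:chains}]
Let $G$ be the set of linear maps of $E^N$ which apply a fixed rotation
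to the relative velocity of one pair, and preserve both the mean velocity
of that pair and the velocities of the other bodies. These maps preserve
$\Sigma(a)$, and every elastic collision is produced by one of them.

We claim that $g_k\cdots g_1a$ lies in the closure of $\calS^k(a)$ for
all $g_1,\dots,g_k\in G$. For $k=1$ this follows from Theorem
\ref{thm:main}. Suppose that $c^n\in\calS^k(a)$ tends to $c$, and let
$g\in G$. Since $c^n\in\Omega$, Theorem \ref{thm:main} gives
\[
gc^n\in\overline{\calS(c^n)}\subset\overline{\calS^{k+1}(a)}\,.
\]
Letting $n\to\infty$ proves the claim by induction. As $G$ contains the
identity, Lemma \ref{lemma:kac} now shows that $\calS^\kappa(a)$ is dense
in $\Sigma(a)$.

Let $b\in\Sigma(a)\cap\Omega$. By Theorem \ref{thm:interior}, the set
$\calS(b)$ contains a non-empty open subset of $\Sigma(b)=\Sigma(a)$.
Hence it contains a point $c\in\calS^\kappa(a)$. By (\ref{eq:sym}) we
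have $b\in\calS(c)$, and the corollary holds with $K=\kappa+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:invariants}]
The function $f$ is constant along chains. By Corollary
\ref{coro:chains}, it is constant on each set $\Sigma(a)\cap\Omega$.
\end{proof}

\section{A subsystem and a distant body}

Throughout this section $N\geq3$.

\subsection{Coordinates adapted to the subsystem}

The subsystem formed by the first $N-1$ bodies exchanges momentum and
energy with the last one. So $(a,b)\in\calM_N$ does not imply
$(a',b')\in\calM_{N-1}$. We correct this by setting
\[
\hat b=\bar a'+\frac{\norm{a'-\bar a'}}{\norm{b'-\bar b'}}\,
(b'-\bar b')\ \in\ \Sigma(a')\cap\Omega_{N-1}\,.
\]
Note that $\hat b=b'$ whenever $b_N=a_N$.

\begin{lemma}\label{lemma:chart}
The map
\[
\pi:\calM_N\to\calM_{N-1}\times E\times E,\qquad
\pi(a,b)=\big((a',\hat b),\ a_N,\ b_N-a_N\big),
\]
is a homeomorphism onto an open set.
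\end{lemma}

\begin{proof}
The value $\pi(a,b)$ determines $a$ and $b_N$. Conservation of momentum
then gives $\bar b'$, and conservation of energy together with
(\ref{eq:split}) gives $\norm{b'-\bar b'}$. The direction of
$b'-\bar b'$ is that of $\hat b-\bar a'$. Thus $\pi$ is a continuous
injection between manifolds of the same dimension, and invariance of
domain applies.
\end{proof}

\subsection{The deflection of the distant body}

For $u\neq0$, and for $\xi$ outside the ray $\set{-su\mid s\geq0}$, we
define
\[
\varphi(\xi,u)=\frac1{\abs u}\,
\log\Big(\abs\xi+\frac{\inner{\xi}{u}}{\abs u}\Big).
\]
The derivative of $\varphi(\cdot,u)$ in the direction $u$ is
$1/\abs\xi$, and its gradient at $\xi+su$ tends to zero as
$s\to+\infty$. Consequently
\begin{equation}\label{eq:kick}
\nabla_\xi\,\varphi(\xi,u)=
\int_0^\infty\frac{\xi+su}{\abs{\xi+su}^3}\,ds\,.
\end{equation}

\begin{definition}
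Let $p=(a',b')\in\calM_{N-1}$ and $w,\xi\in E$. The triple $(p,w,\xi)$ is
\emph{admissible} if each of the vectors
\[
u=w-b_i\quad\text{and}\quad u=a_i-w\qquad(i<N)
\]
is nonzero and satisfies $\xi+su\neq0$ for all $s\geq0$. In this case we
put
\[
\Phi_{p,w}(\xi)=\sum_{i<N}m_i\,
\big(\varphi(\xi,w-b_i)+\varphi(\xi,a_i-w)\big).
\]
\end{definition}

Admissibility is an open condition, and $\nabla\Phi_{p,w}(\xi)$ is
continuous in $(p,w,\xi)$. Given $z\in\calH_{N-1}$, we denote by
$Z_R(z,w,\xi)$ the initial condition of the $N$-body problem obtained by
adding to $z$ the last body, with position $R\,\xi$ and velocity $w$.

\begin{prop}\label{prop:far}
Let $(z,w,\xi)$ range over a compact set on which $z\in\calH_{N-1}$ and
$(A(z),w,\xi)$ is admissible. Then $Z_R(z,w,\xi)\in\calH_N$ for all large
$R$. Write $A(z)=(a',b')$, and let $(a^R,b^R)$ be the limit velocities of
$Z_R(z,w,\xi)$. As $R\to+\infty$ we have, uniformly,
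\[
a^R\to(a',w),\qquad b^R\to(b',w),\qquad
R\,(b^R_N-a^R_N)\to-\nabla\Phi_{A(z),w}(\xi)\,.
\]
\end{prop}

\begin{proof}
The limits are continuous in $(z,w,\xi)$. By compactness, it is therefore
enough to prove the statement along sequences $R_k\to+\infty$ and
$(z^k,w^k,\xi^k)\to(z,w,\xi)$. We denote by $r_i(t)$ the positions in the
motion with initial condition $Z_{R_k}(z^k,w^k,\xi^k)$, omitting the
index $k$, and we put $r_{ij}=\abs{r_i-r_j}$. We first consider
$t\geq0$.

Set $b_N=w$. By admissibility there is $c>0$ such that
\[
\abs{b_i-b_j}\geq c\quad(i<j\leq N),\qquad
\abs{\xi+s(w-b_i)}\geq c\,(1+s)\quad(i<N,\ s\geq0).
\]
Let $M$ be the total mass and $C=4M/c^2$, and fix $0<\delta<c/8$. Let
$q_i(t)$ be the positions in the motion of the isolated subsystem with
initial condition $z$. We choose $T>C/\delta$ such that
\[
\abs{\dot q_i(T)-b_i}<\delta,\qquad \abs{q_i(T)-Tb_i}<\delta T
\qquad(i<N).
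\]
On $[0,T]$ the forces between the last body and the others are
$O(R_k^{-2})$. By continuous dependence, $r_i\to q_i$ in $C^1([0,T])$ for
$i<N$, and $\dot r_N\to w$ uniformly on $[0,T]$. Hence for large $k$ we
have $\abs{\dot r_i(T)-b_i}<\delta$ for all $i\leq N$, together with
\[
\abs{r_i(T)-Tb_i}<\delta T\quad(i<N),\qquad
\abs{r_N(T)-R_k\xi-Tw}<\delta\,(R_k+T)\,.
\]

Consider an interval starting at $T$ on which
\begin{equation}\label{eq:boot}
\abs{\dot r_i(t)-b_i}\leq2\delta\qquad\text{for all }i\leq N.
\end{equation}
Integration gives, on this interval,
\begin{equation}\label{eq:pos}
\abs{r_i(t)-tb_i}\leq2\delta t\quad(i<N),\qquad
\abs{r_N(t)-R_k\xi-tw}\leq2\delta\,(R_k+t)\,.
\end{equation}
Since $4\delta<c/2$, it follows that
\begin{equation}\label{eq:dist}
r_{ij}(t)\geq\frac c2\,t\quad(i<j<N),\qquad
r_{iN}(t)\geq\frac c2\,(R_k+t)\quad(i<N).
\end{equation}
All accelerations are then at most $C/t^2$. Each velocity thus differs
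from its value at time $T$ by at most $C/T<\delta$, and the inequalities
(\ref{eq:boot}) are strict. By (\ref{eq:dist}) no singularity can occur.
So (\ref{eq:boot}), (\ref{eq:pos}) and (\ref{eq:dist}) hold for all
$t\geq T$.

The accelerations are integrable. Hence the velocities converge, to
limits $b_i^k$ with $\abs{b_i^k-b_i}\leq2\delta$, and these limits are
distinct. The motion is therefore hyperbolic in the future. As $\delta$
is arbitrary, $b^k\to(b',w)$.

Now put $Q_i^k(s)=R_k^{-1}(r_N-r_i)(R_ks)$. Newton's equation for the
last body gives
\[
R_k\,(b^k_N-w^k)=
-\sum_{i<N}m_i\int_0^\infty\frac{Q_i^k(s)}{\abs{Q_i^k(s)}^3}\,ds\,.
\]
By (\ref{eq:pos}), with $\delta$ arbitrary, we have
$Q_i^k(s)\to\xi+s(w-b_i)$ for each $s>0$. For large $k$ the second bound
in (\ref{eq:dist}) also holds on $[0,T]$, because $\abs\xi\geq c$. Thus
$\abs{Q_i^k(s)}\geq c(1+s)/2$ for all $s\geq0$. Dominated convergence and
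(\ref{eq:kick}) yield
\[
R_k\,(b_N^k-w^k)\to-\sum_{i<N}m_i\,\nabla_\xi\varphi(\xi,w-b_i)\,.
\]

Finally we reverse time, which replaces $w$ by $-w$ and $b_i$ by $-a_i$.
The same argument shows that the motion is hyperbolic in the past, with
limit velocity $a^k\to(a',w)$, and that
\[
R_k\,(w^k-a_N^k)\to-\sum_{i<N}m_i\,\nabla_\xi\varphi(\xi,a_i-w)\,.
\]
Adding the last two limits completes the proof.
\end{proof}

\section{Proof of the main theorem}

We need the deflection $-\nabla\Phi_{p,w}$ to be a local diffeomorphism
at some point. After grouping the terms with the same direction, the
function $\Phi_{p,w}$ has the form considered in the next lemma.

\subsection{Nondegeneracy of the deflection}

\begin{lemma}\label{lemma:hess}
Let $e_1,\dots,e_l$ be distinct unit vectors of $E$, not all on one line
through the origin, and let $c_1,\dots,c_l>0$. Then the function
\[
\Phi(\xi)=\sum_{k=1}^l c_k\log\big(\abs\xi+\inner{\xi}{e_k}\big)
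\]
has an invertible Hessian at some point of its domain.
\end{lemma}

\begin{proof}
Suppose first that $l=2$. Then $e_2\neq-e_1$, and we take
$\xi=(e_1+e_2)/\abs{e_1+e_2}$. Let
$\gamma=\inner\xi{e_1}=\inner\xi{e_2}>0$. The Hessian at $\xi$ of the
$k$-th logarithm is the quadratic form
\[
\eta\mapsto\frac{\abs\eta^2-\inner\xi\eta^2}{1+\gamma}
-\frac{\inner{\xi+e_k}{\eta}^2}{(1+\gamma)^2}\,.
\]
Its value at $\eta=\xi$ is $-1$. For $\eta\perp\xi$ we have
$\inner{e_k}\eta^2\leq(1-\gamma^2)\abs\eta^2$, so its value is at least
$\gamma\abs\eta^2/(1+\gamma)$. Thus the Hessian of $\Phi$ is positive
definite on a hyperplane and negative on a vector. It is therefore
invertible.

Suppose now that $l\geq3$. At most one weight equals half of the total,
so we may assume that
\[
\lambda=c_1-\sum_{k\geq2}c_k\neq0\,.
\]
Let $\xi^\perp$ be the projection of $\xi$ onto $e_1^\perp$. From
$\abs{\xi^\perp}^2=(\abs\xi+\inner\xi{e_1})(\abs\xi-\inner\xi{e_1})$ we
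obtain $\Phi=2c_1\log\abs{\xi^\perp}+\Psi$, where
\[
\Psi(\xi)=-c_1\log\big(\abs\xi-\inner\xi{e_1}\big)
+\sum_{k\geq2}c_k\log\big(\abs\xi+\inner\xi{e_k}\big).
\]
The function $\Psi$ is smooth near $-e_1$, and
$\Psi(-te_1)=\Psi(-e_1)-\lambda\log t$. Its second derivative at $-e_1$
in the direction $e_1$ is thus $\lambda$.

Take $\xi=-e_1+\rho\,n$, where $n\perp e_1$ is a unit vector and
$\rho>0$ is small. The Hessian of $2c_1\log\abs{\xi^\perp}$ at this point
annihilates $e_1$. On $e_1^\perp$ it equals $2c_1\rho^{-2}$ times the
reflection which reverses $n$. Expanding the determinant, we get
\[
\det D^2\Phi(\xi)=-\big(2c_1\rho^{-2}\big)^{d-1}\,
\big(\lambda+O(\rho)\big),
\]
which is nonzero for small $\rho$.
\end{proof}

\subsection{Adding one body}

\begin{prop}\label{prop:step}
Let $N\geq3$ and $a=(a',a_N)\in\Omega_N$, and let $b'\in\calE(a')$.
Suppose that no component of $b'$ lies on the line through $a_1$ and
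$a_N$. Then $(b',a_N)$ belongs to the closure of $\calE(a)$.
\end{prop}

\begin{proof}
Let $p=(a',b')$ and $\Phi_0=\Phi_{p,a_N}$. The vectors $a_i-a_N$ and
$a_N-b_i$, for $i<N$, are nonzero, and $a_1-a_N$ is not parallel to
$a_N-b_1$. By Lemma \ref{lemma:hess} there is an open ball $B\subset E$,
with center $\xi_0$, such that $\overline B$ lies in the domain of
$\Phi_0$, and on $\overline B$ the map $\nabla\Phi_0$ is injective with
invertible derivative. Put $\eta_0=-\nabla\Phi_0(\xi_0)$.

Let $\chi$, $\calU$, $D$ and $\sigma$ be given by the fact that $p$ is
essential. After shrinking $D$, we can choose an open ball $W\subset E$
centered at $a_N$ such that $(A(\sigma(\zeta)),w,\xi)$ is admissible for
all $(\zeta,w,\xi)$ in the closure of $D^*=D\times W\times B$.

For $R>0$, Lemma \ref{lemma:chart} shows that
\[
\chi_R=(\chi\times\mathrm{id}\times R\,\mathrm{id})\circ\pi
\]
is a chart of $\calM_N$, defined on $\pi^{-1}(\calU\times E\times E)$.
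Let $\sigma_R(\zeta,w,\xi)=Z_R(\sigma(\zeta),w,\xi)$. By Proposition
\ref{prop:far}, for large $R$ the map
\[
F_R=\chi_R\circ A\circ\sigma_R
\]
is well defined and continuous on $\overline{D^*}$. As $R\to+\infty$ it
converges uniformly to
\[
F_\infty(\zeta,w,\xi)=\Big(\chi(A(\sigma(\zeta))),\ w,\
-\nabla\Phi_{A(\sigma(\zeta)),w}(\xi)\Big).
\]

We compute the degree of $F_\infty$ at $y=(\chi(p),a_N,\eta_0)$ by
comparing it with the product map
\[
F_0(\zeta,w,\xi)=\big(\chi(A(\sigma(\zeta))),\ w,\
-\nabla\Phi_0(\xi)\big).
\]
Suppose that a convex combination of $F_0$ and $F_\infty$ takes the value
$y$ at a point $(\zeta,w,\xi)$. The first two components give
$A(\sigma(\zeta))=p$ and $w=a_N$. The third components of the two maps
then coincide, and this forces $\xi=\xi_0$. Such a point is not on
$\partial D^*$. By homotopy invariance and the product formula,
\[
\deg(F_\infty,D^*,y)=\deg(F_0,D^*,y)
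=\pm\deg(\chi\circ A\circ\sigma,D,\chi(p))\neq0\,.
\]

For large $R$, therefore, $y\notin F_R(\partial D^*)$ and
$\deg(F_R,D^*,y)\neq0$. In particular $y$ is in the image of $\chi_R$,
and the pair $\chi_R^{-1}(y)$ is essential. Its image under $\pi$ is
$(p,a_N,\eta_0/R)$. So this pair has the form $(a,b^R)$, with incoming
velocity exactly $a$. Finally,
\[
\pi(a,b^R)\to(p,a_N,0)=\pi\big(a,(b',a_N)\big),
\]
and Lemma \ref{lemma:chart} gives $b^R\to(b',a_N)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Since $\calE(a)$ is open and contained in $\calS(a)$, it suffices to show
that $b\in\overline{\calE(a)}$. We number the bodies so that the
collision involves the first two, and we use induction on $N$. The case
$N=2$ is Lemma \ref{lemma:kepler}.

Let $N\geq3$. Then $b=(b',a_N)$, where $b'$ is obtained from $a'$ by an
elastic collision. By the induction hypothesis,
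$b'\in\overline{\calE(a')}$.

Let $\ell$ be the line through $a_1$ and $a_N$. For each $i<N$, the closed
set $\set{c\in\Sigma(a')\mid c_i\in\ell}$ is nowhere dense in
$\Sigma(a')$. Indeed, the condition $c_i=\bar a'$ defines a subsphere of
lower dimension, or the empty set. If $c_i\neq\bar a'$, we rotate all the
components of $c$ about $\bar a'$. This preserves $\Sigma(a')$, and moves
$c_i$ over a sphere of $E$ which meets $\ell$ in at most two points.

As $\calE(a')$ is open, it follows that $b'$ is a limit of points
$c\in\calE(a')$ with no component on $\ell$. For each of them,
Proposition \ref{prop:step} gives $(c,a_N)\in\overline{\calE(a)}$.
Letting $c\to b'$, we conclude that $b\in\overline{\calE(a)}$.
\end{proof}

Theorem \ref{thm:interior} follows by taking $b=a$.

\begin{thebibliography}{99}

\bibitem{BuMa}
\textsc{J.~M.~Burgos, E.~Maderna},
Geodesic rays of the $N$-body problem,
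\emph{Arch. Ration. Mech. Anal.} \textbf{243} (2022), 807--827.

\bibitem{Cha}
\textsc{J.~Chazy},
Sur l'allure du mouvement dans le probl\`eme des trois corps quand le
temps cro\^{\i}t ind\'efiniment,
\emph{Ann. Sci. \'Ecole Norm. Sup. (3)} \textbf{39} (1922), 29--130.

\bibitem{Dei}
\textsc{K.~Deimling},
\emph{Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{DMMY}
\textsc{N.~Duignan, R.~Moeckel, R.~Montgomery, G.~Yu},
Chazy-type asymptotics and hyperbolic scattering for the $n$-body
problem,
\emph{Arch. Ration. Mech. Anal.} \textbf{238} (2020), 255--297.

\bibitem{FKM}
\textsc{J.~F\'ejoz, A.~Knauf, R.~Montgomery},
Lagrangian relations and linear point billiards,
\emph{Nonlinearity} \textbf{30} (2017), 1326--1355.

\bibitem{Kac}
\textsc{M.~Kac},
Foundations of kinetic theory,
\emph{Proceedings of the Third Berkeley Symposium on Mathematical
Statistics and Probability}, vol.~III (1956), 171--197.

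\bibitem{LieYu}
\textsc{J.~Lie, G.~Yu},
Hyperbolic scattering in the planar $n$-body problem with homogeneous
strong force potentials, arXiv:2611.02781.

\bibitem{MaVe}
\textsc{E.~Maderna, A.~Venturelli},
Viscosity solutions and hyperbolic motions: a new PDE method for the
$N$-body problem,
\emph{Ann. of Math. (2)} \textbf{192} (2020), 499--550.

\bibitem{Moe}
\textsc{R.~Moeckel},
Scattering in the positive energy isosceles three-body problem,
arXiv:2602.17506.

\bibitem{Mon}
\textsc{R.~Montgomery},
\emph{Four Open Questions for the $N$-Body Problem},
Cambridge University Press, 2024.

\end{thebibliography}
\end{document}
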